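\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\upshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\ $\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}\ }

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
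\newcommand{\HH}{\mathfrak H^1}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Mer}{Mer}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Algebraic reduction of solvmanifolds\\[2mm]
and locally homogeneous complex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\begin{minipage}[t]{0.88\linewidth}
{\bf Abstract}\\
Let $M$ be a compact quotient of a Lie group with a left-invariant complex structure or, more generally, a compact locally homogeneous Hermitian manifold. We determine its algebraic reduction and its algebraic dimension $a(M)$. On a finite cover, the reduction is a flat bundle with unirational fiber over a projective manifold $B$. The manifold $B$ is fibered over a locally symmetric variety in products of an abelian variety and a flag manifold. If $M$ is aspherical, the reduction is holomorphic. If $M$ is a solvmanifold, $a(M)$ is the algebraic dimension of the Albanese torus of any finite cover with maximal first Betti number. All meromorphic maps to K\"ahler manifolds are described in the same way. The case of nilmanifolds is a theorem of Fino, Grantcharov and Verbitsky.
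\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Solvmanifolds: definition and earlier results}

A {\bf complex solvmanifold} is a compact quotient $M=\Gamma\backslash G$, where $G$ is a simply connected solvable real Lie group with a left-invariant complex structure $I$, and $\Gamma$ is a lattice. For nilpotent $G$ it is called a {\bf complex nilmanifold}. Complex tori and the Kodaira, bielliptic and Inoue surfaces are solvmanifolds (\cite{Has}), and so are the Oeljeklaus--Toma manifolds.

For a compact connected complex manifold $M$, we write $\Mer(M)$ for its field of meromorphic functions. The {\bf algebraic dimension} $a(M)$ is the transcendence degree of this field; it does not change under finite covers. An {\bf algebraic reduction} is a dominant meromorphic map to a projective variety which identifies the two function fields (\cite{Ue}). We denote by $\HH(M)$ the space of closed holomorphic 1-forms, and by $\Alb(M)$ the Albanese torus.

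The algebraic reduction has long been understood when $\Aut(M)$ acts transitively. By Grauert--Remmert and Borel--Remmert (\cite{GR}, \cite{BR}), it is then a fiber bundle over the product of an abelian variety and a flag manifold. For complex parallelizable manifolds see \cite{Sa} and \cite{W}. A left-invariant complex structure, however, is usually not preserved by right translations, and $\Gamma\backslash G$ may have very few automorphisms.

Fino, Grantcharov and Verbitsky overcame this difficulty for nilmanifolds by averaging positive currents (\cite{FGV}). They showed that meromorphic maps from a complex nilmanifold to K\"ahler manifolds factor through the Albanese map, so that
\begin{equation}\label{eq:FGV}
a(M)=a(\Alb(M))\leq \dim\HH(M).
\end{equation}
Abasheva and Verbitsky deduced that the general member of the twistor family of a hypercomplex nilmanifold has algebraic dimension zero (\cite{AV}). Outside the nilpotent and the homogeneous cases we know only of results on particular families. For instance, Oeljeklaus--Toma manifolds have $a(M)=0$ (\cite{OV}, \cite{BO}), and quotients of non-classical flag domains are not algebraic (\cite{GRT}).

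Two new phenomena appear for solvable groups. The inequality in \eqref{eq:FGV} becomes false (Example \ref{ex:biell}). Also, the rank of an invariant closed semipositive $(1,1)$-form is no longer bounded by $\dim\HH$, even on finite covers (Example \ref{ex:inoue}); this bound is the main step in \cite{FGV}. The correct statement is the following one.

\begin{theorem}\label{th:solv}
Let $M=\Gamma\backslash G$ be a complex solvmanifold. Let $M'$ be a finite unramified cover of $M$ whose first Betti number is maximal among all such covers. Then the Albanese map of $M'$ is a surjective submersion with connected fibers, and every meromorphic map from $M'$ to a K\"ahler manifold factors through it. In particular,
\[
a(M)=a(\Alb(M'))\leq\dim\HH(M')\leq\tfrac12\, b_1(M').
\]
If $G$ is completely solvable (all $\ad x$, $x\in\g$, have real eigenvalues), one can take $M'=M$, and $\dim\HH(M)=\dim_\C\g/([\g,\g]+I[\g,\g])$.
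\end{theorem}

\begin{pf} See Subsection \ref{ss:solv}. \end{pf}

Such a cover $M'$ exists, because $b_1\leq\dim_\R M$ for every finite cover. As an application, we extend the theorem of Abasheva and Verbitsky to all solvable groups.

\begin{corollary}\label{co:hc}
Let $M$ be a solvmanifold with a left-invariant hypercomplex structure. Then $a(M,J)=0$ for all but countably many of the induced complex structures $J\in S^2$.
\end{corollary}

\begin{pf} See Subsection \ref{ss:solv}. \end{pf}

\subsection{Algebraic reduction and local homogeneity}\label{ss:main}

Theorem \ref{th:solv} is a special case of a result which needs no assumption on the group.

\begin{definition}
A compact connected complex manifold $M$ is {\bf locally homogeneous} if it has a Hermitian metric whose lift to the universal cover $X$ admits a transitive group of holomorphic isometries.
\end{definition}

This class contains all compact quotients $\Gamma\backslash G$ of Lie groups with left-invariant complex structures. It also contains all compact manifolds $\Gamma\backslash G/H$ with $H$ compact and a $G$-invariant complex structure on $G/H$.

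A {\bf flag manifold} is a compact simply connected homogeneous K\"ahler manifold; equivalently, a projective manifold homogeneous under a complex semisimple group. Flag manifolds, tori and bounded domains are allowed to be points.

\begin{definition}
A compact K\"ahler manifold $B$ is {\bf of Kuga type} if it is locally homogeneous for a K\"ahler metric and admits a holomorphic submersion $B\to S$ with the following properties. The base $S$ is a compact manifold covered by a bounded symmetric domain, and each fiber is the product of a complex torus and a flag manifold.
\end{definition}

\begin{definition}
Let $M'=\Gamma\backslash X$ be a finite cover of $M$. A {\bf reduction datum} on $M'$ consists of
\begin{itemize}
\item a manifold $B$ of Kuga type, and a surjection $\Gamma\to\pi_1(B)$;
\item a flag manifold $F$, and a homomorphism $\rho$ from $\Gamma$ to a compact subgroup of $\Aut(F)$;
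\item a $\Gamma$-equivariant surjective holomorphic submersion $X\to\tilde B\times F$ with connected fibers, where $\tilde B$ is the universal cover of $B$.
\end{itemize}
\end{definition}

A reduction datum gives a holomorphic submersion $\beta:M'\to B$ with connected fibers. Let $\Gamma_0$ be the kernel of $\Gamma\to\pi_1(B)$, and let $C\subset\Aut(F)$ be the Zariski closure of $\rho(\Gamma_0)$. By Rosenlicht's theorem (\cite{Ro}), the closures of the general $C$-orbits are parametrized by a dense subset of an irreducible subvariety $Q$ of the Chow variety of $F$, and $\C(Q)=\C(F)^C$. The variety $Q$ is unirational. The group $\Gamma$ normalizes $C$, so it acts on $Q$, and $\Gamma_0$ acts trivially. We obtain a flat bundle over $B$ and a dominant meromorphic map
\begin{equation}\label{eq:R}
M'\dashrightarrow R:=(\tilde B\times Q)/\pi_1(B).
\end{equation}

\begin{theorem}\label{th:main}
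Let $M$ be a compact locally homogeneous complex manifold. Then some finite Galois cover $M'$ of $M$ has a reduction datum, with $B$ and $R$ projective, for which \eqref{eq:R} is the algebraic reduction of $M'$. Hence
\[
a(M)=\dim B+\dim F-\max_{x\in F}\dim Cx.
\]
If $M$ is aspherical, then $R=B$, and $B$ is a smooth family of abelian varieties over $S$. In this case the algebraic reduction of $M'$ is the submersion $\beta$, and that of $M$ is a holomorphic map onto a finite quotient of $B$.
\end{theorem}

\begin{theorem}\label{th:kahler}
Let $M$ be as above. Then some finite Galois cover $M'$ of $M$ has a reduction datum such that $R$ is a subvariety of a compact K\"ahler manifold, and every meromorphic map from $M'$ to a K\"ahler manifold factors through \eqref{eq:R}. If $M$ is aspherical, then $R=B$, and $B$ is a smooth family of complex tori over $S$.
\end{theorem}

\begin{pf} Both theorems are proved in Subsection \ref{ss:proof}. \end{pf}

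The examples in Section \ref{s:ex} show that the cover is needed, that the abelian varieties can vary, and that the reduction need not be holomorphic when $M$ is not aspherical. The theorems do not cover complex structures which are not locally homogeneous, or hypersurfaces which do not come from meromorphic functions.

The proof starts with the averaging method of \cite{Be} and \cite{FGV}. It shows that all the maps in question descend to a homogeneous K\"ahler manifold, whose structure is known from the work of Dorfmeister and Nakajima (\cite{DN}). The action of $\Gamma$ on this manifold need not be discrete, and this is the main difficulty. We enlarge the transitive group so that the Lie algebra of the closure of $\Gamma$ gives an ideal, and average again. For a quotient of minimal dimension this forces discreteness, up to a compact factor.

\section{Averaging over cofinite subgroups}

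\subsection{Cofinite subgroups of algebraic groups}\label{ss:alg}

\begin{definition}
A closed subgroup $L$ of a Lie group $G$ is {\bf cofinite} if $L\backslash G$ is compact and has a $G$-invariant probability measure.
\end{definition}

Cocompact lattices, closed subgroups of finite index, and closed normal subgroups with compact quotient are cofinite. We use two further properties without comment. If $L\subset N\subset G$ are closed, then $L$ is cofinite in $G$ if and only if $L$ is cofinite in $N$ and $N$ is cofinite in $G$ (\cite[Lemma 1.6]{Ra}). If $L\subset G$ is cofinite and $G\to G'$ is a homomorphism with dense image, then the closure of the image of $L$ is cofinite in $G'$, as one sees by pushing the measure forward.

We call a subgroup of $GL(n,\R)$ {\bf algebraic} if it has finite index in the group of real points of its Zariski closure. A connected algebraic group has a Levi decomposition
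\begin{equation}\label{eq:levi}
G=(G_nG_cG_t)\ltimes G_s.
\end{equation}
Here $G_n$, $G_c$, $G_t$ are connected and commute with each other. The group $G_n$ is semisimple without compact factors, $G_c$ is compact semisimple, and $G_t$ is a compact torus. The group $G_s$ is the product of a connected $\R$-split torus and the unipotent radical. Given a maximal compact subgroup, one can choose \eqref{eq:levi} so that it contains $G_c$ and $G_t$ as normal subgroups.

An element $v\in\g$ is {\bf split} if all its eigenvalues are real. It then has real eigenvalues in every algebraic representation, and so acts by zero in those which preserve a Euclidean metric. The one-parameter subgroups of split elements generate the normal subgroup
\[
G^+:=G_nG_s,
\]
and $G/G^+$ is compact. The next lemma is a standard form of Borel's density theorem (see \cite{Da}).

\begin{lemma}\label{le:borel}
The Zariski closure of a cofinite subgroup of a connected algebraic group $G$ contains $G^+$.
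\end{lemma}

\begin{pf}
By Chevalley's theorem, the Zariski closure is the stabilizer of a point $x$ in the projectivization of an algebraic representation. The orbit $Gx$ has an invariant probability measure of full support. If $v$ is split, every trajectory of $\exp(tv)$ in the projective space converges. By Poincar\'e recurrence, $\exp(tv)$ fixes almost all points of $Gx$, and hence all of them.
\end{pf}

\subsection{Averaging meromorphic maps}

Let $Z=G/H$ be a simply connected complex manifold, where $G$ is connected and acts holomorphically. Then $H$ is connected. Let $o$ be the base point and $\pi:G\to Z$ the orbit map. The elements of $\g_\C$ whose value at $o$ has type $(0,1)$ form a subalgebra $\q$, with
\[
\q+\bar\q=\g_\C,\qquad \q\cap\bar\q=\mathfrak h_\C .
\]
Conversely, any subalgebra with these two properties defines an invariant complex structure on $G/H$. We write $I$ for the complex structure operator.

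Let $L\subset G$ be cofinite, with invariant measure $\mu$. Let $\Theta$ be an $L$-invariant closed positive $(1,1)$-current on $Z$ with $L^1_{\rm loc}$ coefficients. For left-invariant vector fields $v,w$ on $G$, the function $\pi^*\Theta(v,w)$ descends to $L\backslash G$. Put
\[
\Av(\Theta)(v,w):=\int_{L\backslash G}\pi^*\Theta(v,w)\,d\mu .
\]

\begin{lemma}\label{le:av}
The form $\Av(\Theta)$ is a closed, $G$-invariant, semipositive $(1,1)$-form on $Z$. If $v\in\g$, then $v_o$ lies in its kernel if and only if $g_*v_o$ lies in the kernel of $\Theta$ for almost all $g\in G$.
\end{lemma}

\begin{pf}
Left-invariant fields descend to $L\backslash G$ and preserve $\mu$. So the derivative of a distribution along such a field has integral zero, and Cartan's formula gives $d\Av(\Theta)=0$. The subalgebra $\mathfrak h$ lies in the kernel of this closed form on $\g$, so the form descends to $Z$. The remaining statements follow by integrating the pointwise conditions on $\Theta$.
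\end{pf}

Let $\phi$ be a meromorphic map from $Z$ to a K\"ahler manifold $(P,\omega_P)$. The pullback $\phi^*\omega_P$, defined by integration over the graph, is a closed positive current with $L^1_{\rm loc}$ coefficients. We say that a vector field $\xi$ {\bf kills} $\phi$ if $d\phi(\xi)=0$ wherever $\phi$ is holomorphic. Equivalently, $\xi$ lies in the kernel of $\phi^*\omega_P$ almost everywhere.

\begin{proposition}\label{pr:red}
Let $\Phi$ be a family of meromorphic maps from $Z$ to K\"ahler manifolds, each invariant under some cofinite subgroup of $G$. Then there is a closed connected subgroup $K\supset H$ such that:
\begin{itemize}
\item[(i)] $G/K$ has an invariant K\"ahler structure, the map $Z\to G/K$ is holomorphic, and all $\phi\in\Phi$ descend to $G/K$;
\item[(ii)] $\fk$ contains every ideal of $\g$ whose vector fields on $Z$ kill all $\phi\in\Phi$.
\end{itemize}
\end{proposition}

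\begin{pf}
The right translations of $G$ which preserve the graphs of all $\phi\circ\pi$ form a closed subgroup. Let $K$ be its identity component. Then $\fk$ consists of the left-invariant fields which kill all $\phi\circ\pi$. The left-invariant and the right-invariant fields of an ideal span the same distribution on $G$. This gives (ii).

Let $\q'\subset\g_\C$ consist of the left-invariant complex vector fields which annihilate all local functions $u\circ\phi\circ\pi$, with $\phi\in\Phi$ and $u$ holomorphic. This is a subalgebra containing $\q$, and $\q'\cap\bar\q'=\fk_\C$. It defines an invariant complex structure on $G/K$ for which $Z\to G/K$ is holomorphic. The fibers of this submersion are connected and each $\phi$ is constant along them, so $\phi$ descends.

By Lemma \ref{le:av}, the kernels of the forms $\Av(\phi^*\omega_P)$ on $\g$ have intersection $\fk$. These forms are semipositive, so some finite sum of them has kernel $\fk$. This sum is an invariant K\"ahler form on $G/K$.
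\end{pf}

\section{Homogeneous K\"ahler manifolds}

\subsection{Two structure theorems}

\begin{theorem}[Dorfmeister--Nakajima, \cite{DN}]\label{th:DN}
A connected homogeneous K\"ahler manifold $Z$ is a holomorphic fiber bundle over a homogeneous bounded domain $D$. The fiber, with the induced metric, is the K\"ahler product of a flat homogeneous K\"ahler manifold and a flag manifold.
\end{theorem}

The flat factor has the form $\C^m/\Xi$, with $\Xi$ a discrete group of translations. Since $D$ is contractible, $\pi_1(Z)=\Xi$. The fibers are the common level sets of the bounded holomorphic functions on $Z$. Hence every automorphism of $Z$ descends to $D$.

\begin{theorem}[Hano, \cite{Han}]\label{th:hano}
If a connected unimodular Lie group acts faithfully, transitively and holomorphically on a bounded domain, then the group is semisimple and the domain is symmetric.
\end{theorem}

\subsection{The algebraic hull of a transitive group}

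The next statement is close to the theory of modifications used in \cite{DN}. We prove it in the form that we need.

\begin{proposition}\label{pr:hull}
Let $G$ be a connected Lie group acting faithfully and transitively by holomorphic isometries on a simply connected K\"ahler manifold $(Z,\omega)$. Then $G$ is a normal subgroup of a connected algebraic group $\hat G$ which acts faithfully on $Z$, by holomorphic isometries and with compact stabilizers, extending the action of $G$.
\end{proposition}

\begin{pf}
Let $\tilde\g$ be the space of Hamiltonian functions of the vector fields in $\g$. With the Poisson bracket, it is a central extension of $\g$ by $\R$, and $G$ acts on it by automorphisms. Let $f\in\tilde\g^*$ be evaluation at $o$. Up to sign, $f([x,y])=\omega_o(x,y)$. The kernel $\tilde\fk$ of this form is the preimage of the isotropy algebra, so $\tilde\g/\tilde\fk=T_oZ$. The preimage $\tilde\q\subset\tilde\g_\C$ of $\q$ is a subalgebra and a maximal isotropic subspace.

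Let $\hat G\subset\Aut(\tilde\g)$ be the identity component of the Zariski closure of the image of $G$. Let $\hat K$ be the identity component of the stabilizer of $f$ in $\hat G$. We use two theorems of Chevalley (\cite[\S7]{Bo}): $[\hat\g,\hat\g]=\ad[\tilde\g,\tilde\g]$, and a Lie algebra generated by algebraic subalgebras is algebraic. By the first one, the image of $G$ is normal in $\hat G$.

\step1 Let $\fa\subset\hat\g_\C$ be the smallest algebraic subalgebra containing $\ad\tilde\q$, and put $\fe=\fa\cap\hat\fk_\C$. We claim that
\begin{equation}\label{eq:hull}
\hat\g=\ad\tilde\g+\hat\fk,\qquad \hat\fk_\C=\fe+\bar\fe .
\end{equation}
The endomorphisms which map $\tilde\q$ into $[\tilde\q,\tilde\q]$ form an algebraic Lie algebra, so it contains $\fa$. Thus each $u\in\fa$ preserves $\tilde\q$, and $f\circ u$ vanishes on $\tilde\q$. Since $\tilde\q$ is maximal isotropic, $f\circ u=f\circ\ad y$ for some $y\in\tilde\q$. Therefore $\fa=\ad\tilde\q+\fe$.

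The space $\fa+\bar\fa$ contains $\ad\tilde\g_\C\supset[\hat\g_\C,\hat\g_\C]$, so it is a subalgebra. It is generated by algebraic subalgebras, and hence equals $\hat\g_\C$. So $\hat\g_\C=\ad\tilde\g_\C+\fe+\bar\fe$. Finally, $\hat\fk_\C\cap\ad\tilde\g_\C=\ad\tilde\fk_\C\subset\fe$. This proves \eqref{eq:hull}.

\step2 The group $\hat K$ acts symplectically on $T_oZ=\tilde\g/\tilde\fk$. We show that it acts unitarily. Let $\fs$ and $\fs_0$ be the images of $\hat\fk$ and $\ad\tilde\fk$ in $\mathfrak{sp}(T_oZ)$. Then $[\fs,\fs]\subset\fs_0\subset\mathfrak u(T_oZ)$. The trace form is negative definite on the ideal $\fs_0$, so $\fs=\fs_0\oplus\fs_0^\perp$. The ideal $\fs_0^\perp$ meets $[\fs,\fs]$ trivially, so it is central. Hence
\begin{equation}\label{eq:su}
[\fs,\fs]=[\fs_0,\fs_0]\subset\mathfrak{su}(T_oZ).
\end{equation}
An element $u\in\fe$ preserves $T^{0,1}_oZ$. In a unitary basis of $T_o^{1,0}Z$, followed by its conjugate, we have
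\[
u=\begin{pmatrix}\alpha&0\\ b&\delta\end{pmatrix},\qquad
\bar u=\begin{pmatrix}\bar\delta&\bar b\\ 0&\bar\alpha\end{pmatrix}.
\]
The matrix $b$ is symmetric, because $u$ is symplectic. The upper left block of $[u,\bar u]$ is $\alpha\bar\delta-\bar\delta\alpha-\bar bb$. Its trace is $-\sum|b_{ij}|^2$, and this vanishes by \eqref{eq:su}. So $b=0$. By \eqref{eq:hull}, all of $\hat\fk$ commutes with $I$.

\step3 By Steps 1 and 2, $Z':=\hat G/\hat K$ has tangent space $T_oZ$ at the base point and carries a $\hat G$-invariant almost Hermitian structure. The orbits of $G$ on $Z'$ are open, so $G$ is transitive. The natural $G$-equivariant map $Z\to Z'$ is a covering which preserves $I$ and $\omega$. Thus $Z'$ is a homogeneous K\"ahler manifold. The functions in $\tilde\g$ descend to $Z'$, because the evaluation map $Z\to\tilde\g^*$ factors through $Z'$.

Apply Theorem \ref{th:DN} to $Z'$, fix a fiber $(\C^m/\Xi)\times F_0$, and let $\lambda\in\Xi$. Suppose that $\xi\in\g$ is tangent to this fiber. Its component along the flat factor is $x\mapsto Ax+b$, with $A$ skew-Hermitian and $A\lambda=0$. So $\omega(\xi,\lambda)$ is constant on the fiber. This constant is the period of the exact form $\iota_\xi\omega$ along the closed geodesic defined by $\lambda$, so it is zero. Such fields $\xi$ span the tangent spaces of the fiber, and therefore $\lambda=0$. Hence $Z'$ is simply connected, and $Z'=Z$.

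The action of $\hat G$ on $Z$ is faithful, since the evaluations at points of $Z$ span $\tilde\g^*$. So the algebraic representation $\hat K\to U(T_oZ)$ is injective. Its image is closed, and $\hat K$ is compact.
\end{pf}

\subsection{Splitting off the compact factor}

\begin{proposition}\label{pr:split}
Let a connected algebraic group $G$ act transitively, by holomorphic isometries and with compact stabilizer $K$, on a simply connected K\"ahler manifold $Z$. Then there is a $G$-equivariant biholomorphism $Z\cong W\times F$, where $G^+$ is transitive on $W$, and $F$ is a flag manifold. The group $G^+$ acts trivially on $F$, and $G$ acts on $F$ through a compact group $U$.
\end{proposition}

\begin{pf}
The fibers of $Z\to D$ are $\C^m\times F_0$, with $F_0$ a flag manifold. The slices $\{x\}\times F_0$ are the maximal connected compact analytic subsets of $Z$. So they are the fibers of an equivariant holomorphic submersion $Z\to Y$, where $Y$ is a $\C^m$-bundle over $D$. Let $K_Y\supset K$ be the stabilizer of the image of $o$ in $Y$. It is compact, and it is maximal compact because $Y$ is contractible. Choose \eqref{eq:levi} with $G_c$ and $G_t$ normal in $K_Y$. Put $\g'=\g^++\g_t$. This is an ideal, $\g=\g_c\oplus\g'$ as vector spaces, and $[\g_c,\g']\subset\g_s$.

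Let $\q\subset\q_Y\subset\g_\C$ be the subalgebras defining the complex structures on $Z$ and $Y$. The algebra $\q_Y$ acts transitively by holomorphic vector fields on the slice $F_0$ through $o$, with isotropy algebra $\q$. Let $\mathfrak p$ be its image in $H^0(F_0,TF_0)$. A solvable ideal of $\mathfrak p$ vanishes at some point, by Borel's fixed point theorem, and hence everywhere, by transitivity. So $\mathfrak p$ is semisimple, and $\q_Y\cap(\g_t+\g_s)_\C$ acts trivially on $F_0$. In particular, $G_t\subset K$.

Since $\q_Y\supset(\g_c)_\C$, we have $\q_Y=(\g_c)_\C\oplus(\q_Y\cap\g'_\C)$. The bracket of the two summands lies in $\q_Y\cap(\g_s)_\C$, so their images in $\mathfrak p$ commute. Thus $\mathfrak p$ is the direct sum of these images. The isotropy subalgebra of $\mathfrak p$ is parabolic, so it is the sum of its intersections with them. We obtain
\[
\q=\q_c\oplus\q',\qquad \q_c=\q\cap(\g_c)_\C,\quad \q'=\q\cap\g'_\C,
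\qquad [\g_c,\q']\subset\q'.
\]
Therefore $(\g_c)_\C\oplus\q'$ and $\q_c\oplus\g'_\C$ are subalgebras. They define invariant complex structures on
\[
W=G/G_cK\qquad\text{and}\qquad F=G/G^+K .
\]
Both stabilizers are closed and connected, so $W$ and $F$ are simply connected. The map $Z\to W\times F$ is an equivariant local biholomorphism, and $G$ is transitive on $W\times F$. So this map is a covering, hence an isomorphism.

Since $G=G^+G_cG_t$, the group $G^+$ is transitive on $W$. The normal subgroup $G^+G_t$ acts trivially on $F$, so $G$ acts on $F$ through the image $U$ of $G_c$. Finally, $F$ is isomorphic to the compact K\"ahler submanifold $G_c\,o\subset Z$, so it is a flag manifold.
\end{pf}

\subsection{Discrete quotients}

Homogeneous K\"ahler manifolds of unimodular groups were studied by means of Theorem \ref{th:DN} in \cite{BK}. We need a statement about their compact quotients.

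\begin{proposition}\label{pr:kuga}
Let a connected algebraic group $G$ act faithfully, by holomorphic isometries and with compact stabilizers, on a simply connected K\"ahler manifold $W$. Assume that $G^+$ is transitive, and that $\Lambda\subset G$ is a Zariski dense cocompact lattice. Then $V:=G_s$ is a vector group. Moreover, $\Lambda$ has a subgroup of finite index such that, for each of its finite index subgroups $\Lambda'$, the following holds. The group $\Lambda'$ acts freely, $\Lambda'\cap V$ is a lattice in $V$, and $\Lambda'\backslash W$ is of Kuga type, the tori being the images of the $V$-orbits.
\end{proposition}

\begin{pf}
Consider the fibration $W\to D$, with fibers $W_d=\C^m\times E$, where $E$ is a flag manifold. Let $G_d$ be the stabilizer of $d\in D$, which is connected, and let $G_0$ be the kernel of the action on $D$.

\step1 The Bergman form of $D$ is proportional to the curvature of an invariant metric on the canonical bundle. So it has an equivariant moment map $D\to\g^*$, which is an immersion by transitivity. Therefore $G_d$ is the identity component of a coadjoint stabilizer, and it is algebraic. Its representation on $T_dD=\g/\g_d$ preserves a metric. So $G_d^+$ acts trivially on $T_dD$, and hence on $D$. It follows that $V':=G_d^+$ does not depend on $d$. It is normal in $G$ and contained in $G_0$, and $G_d/V'$ is compact.

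Let $v\in\g_d$ be split. On $W_d$ it induces a Killing field $(Ax+b,e)$, and we choose the origin of $\C^m$ so that $Ab=0$. In the Lie algebra of holomorphic Killing fields of $W_d$, the semisimple part of $\ad v$ is $\ad s$, where $s=(Ax,e)$. Its eigenvalues are imaginary. On the image of $\g_d$ they are also real. So $s$ commutes with the image of $\g_d$, which is transitive on $W_d$. The field $s$ has a zero, because $\chi(E)>0$. Hence $s=0$.

Thus $V'$ acts on $W_d$ by translations of $\C^m$. It is connected and acts cocompactly, so it induces all translations. An isometry acting trivially on $W_d$ and on $D$ has trivial differential at the points of $W_d$, so it is the identity. Therefore $G_0$ acts faithfully on $W_d$, and $V'\cong\R^{2m}$ is the group of translations.

\step2 For $v,w\in V'$, the function $\omega(v,w)$ is constant on $W$, since $\omega$ is closed and invariant and $V'$ is abelian. This gives an $\Ad G$-invariant symplectic form on $V'$. So $G$ acts on $V'$ with determinant $1$. The same holds on the Lie algebra of the compact group $G_0/V'$. The group $G$ has a lattice, so it is unimodular. Hence $G/G_0$ is unimodular. By Theorem \ref{th:hano}, $G/G_0$ is semisimple and $D$ is symmetric.

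In particular, $G_s\subset G_0$, and so $G_s\subset G_d^+=V'$. Conversely, $V'$ lies in the radical $G_tG_s$ and is generated by split elements, so $V'\subset G_s$. Thus $V'=V$, and $G/V\cong G_nG_cG_t$ is a linear group.

The compact normal subgroup $G_0/V$ of this group commutes with $G_n$, and $G_n$ is transitive on $W/V$. Each element of $G_0$ has a fixed point on $W_d/V=E$, by the holomorphic Lefschetz formula. So $G_0$ acts trivially on $W/V$. Hence $G_0$ is a closed group of Euclidean motions of $\C^m$.

\step3 By Auslander's theorem (\cite[Theorem 8.24]{Ra}), if $\Lambda$ is discrete and $V$ is a closed connected solvable normal subgroup, then the identity component of $\overline{\Lambda V}$ is solvable. This component is normalized by the Zariski dense group $\Lambda$, so it is normal in $G$ and lies in $G_0$. The map $G/V\to G/G_0$ is proper. Therefore the image of $\Lambda$ in $G/G_0$ is discrete, and $\Lambda\cap G_0$ is cocompact in $G_0$. By Bieberbach's theorem, $\Lambda\cap V$ is a lattice in $V$ and has finite index in $\Lambda\cap G_0$.

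By Selberg's lemma, some finite index subgroup of $\Lambda$ has torsion-free image in $G/V$. Let $\Lambda'$ have finite index in it. Then $\Lambda'\cap G_0=\Lambda'\cap V$, and $\Lambda'/(\Lambda'\cap V)$ acts freely, properly and cocompactly on $D$. So $\Lambda'\backslash W\to\Lambda'\backslash D$ is a holomorphic submersion of compact manifolds, with fibers $(\C^m/(\Lambda'\cap V))\times E$.
\end{pf}

\section{Meromorphic maps on locally homogeneous manifolds}

\subsection{Minimal models}

Let $M$ be a compact locally homogeneous complex manifold with universal cover $X$. We treat two cases at once. In the {\bf algebraic case}, $\Phi$ consists of the meromorphic functions $X\dashrightarrow\PP^1$ which are invariant under some finite index subgroup of $\pi_1(M)$. In the {\bf K\"ahler case}, $\Phi$ consists of all meromorphic maps from $X$ to K\"ahler manifolds with the same invariance property.

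\begin{definition}
A {\bf model} is a simply connected complex manifold $Z$ together with:
\begin{itemize}
\item a transitive holomorphic action of a connected Lie group $G$, with compact stabilizers;
\item a homomorphism to $G$ from a finite index subgroup $\Gamma\subset\pi_1(M)$, such that the closure $L$ of its image is cofinite;
\item a $\Gamma$-equivariant surjective holomorphic submersion $X\to Z$ with connected fibers, along which all $\phi\in\Phi$ descend.
\end{itemize}
If $M$ is aspherical, we also require $Z$ to be contractible. A model is {\bf minimal} if $\dim Z$ is as small as possible.
\end{definition}

The manifold $X$ itself is a model. Indeed, its group of holomorphic isometries is transitive with compact stabilizers, so it has finitely many components. The identity component meets $\pi_1(M)$ in a cocompact lattice.

In any model we may replace $\Gamma$ by a subgroup of finite index. Each $\phi\in\Phi$, viewed on $Z$, is invariant under a closed finite index subgroup $L_\phi\subset L$. This subgroup is cofinite and has the same Lie algebra $\fl$ as $L$.

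\begin{lemma}\label{le:min}
A minimal model has a $G$-invariant K\"ahler form. Every ideal of $\g$ whose vector fields kill all $\phi\in\Phi$ acts trivially on it.
\end{lemma}

\begin{pf}
Write $Z=G/H$, and take $K$ from Proposition \ref{pr:red}. Then $G/K$ is simply connected. If $Z$ is contractible, $H$ is maximal compact in $G$ and in $K$, so $K/H$ and $G/K$ are contractible. Thus $G/K$ is a model, for the closure of the image of $G$ in its isometry group. By minimality $K=H$, and both claims follow from Proposition \ref{pr:red}.
\end{pf}

Fix a minimal model $Z$. By Lemma \ref{le:min} and Proposition \ref{pr:hull}, we may assume that $G$ is algebraic and acts faithfully by holomorphic isometries. The group $L$ remains cofinite, since the closure of the old group is normal and cocompact in the new one. Write $Z=W\times F$ as in Proposition \ref{pr:split}.

Let $N$ be the identity component of the Zariski closure of $L$, and shrink $\Gamma$ so that $L\subset N$. Then $\fl$ is an ideal of $\mathfrak n$. By Lemma \ref{le:borel}, $N\supset G^+$, so $N$ is transitive on $W$.

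Now let $N\times U$ act on $W\times F$ factor by factor. The graph of the homomorphism $N\to U$ is cofinite in $N\times U$, because its coset space is $U$. Hence $L$ is cofinite in $N\times U$, and $W\times F$ is also a minimal model for this group. Lemma \ref{le:min} gives an $N$-invariant K\"ahler form on $W$, a $U$-invariant K\"ahler form $\omega_F$ on $F$, and the following property.

\begin{itemize}
\item[$(*)$] Let $\mathfrak i\subset\mathfrak n$ be an ideal. If the vector fields $(\xi_W,0)$, $\xi\in\mathfrak i$, kill all $\phi\in\Phi$, then $\mathfrak i$ acts trivially on $W$.
\end{itemize}
Here $\xi_W$ and $\xi_F$ denote the vector fields induced by $\xi$ on $W$ and on $F$.

\begin{proposition}\label{pr:discrete}
The algebra $\fl$ acts trivially on $W$.
\end{proposition}

\begin{pf}
Let $\phi\in\Phi$ and $\Theta=\phi^*\omega_P$. For $\xi\in\fl$, the field $(\xi_W,\xi_F)$ kills $\phi$. By $(*)$, it suffices to show that $(\xi_W,0)$ also kills $\phi$. If $F$ is a point, there is nothing to prove.

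Let $r=\dim F>0$, and let $p:Z\to W$ be the projection. Let $h_\xi$ be the function on $F$ with mean zero and $dh_\xi=\iota_{\xi_F}\omega_F$. It depends linearly and equivariantly on $\xi\in\g$, and vanishes for $\xi\in\g^+$. Put
\[
\Theta_W=p_*(\Theta\wedge\omega_F^r),\qquad
\psi_\xi=r\,p_*(h_\xi\,\Theta\wedge\omega_F^{r-1}).
\]
Then $\Theta_W$ is an $L_\phi$-invariant closed positive $(1,1)$-current on $W$ with $L^1_{\rm loc}$ coefficients, and $\psi_\xi$ is an $L^1_{\rm loc}$ function. For $\xi\in\fl$ we have $\iota_\xi\Theta=0$, and so
\begin{equation}\label{eq:ham}
\iota_{\xi_W}\Theta_W=p_*(r\,\Theta\wedge dh_\xi\wedge\omega_F^{r-1})=d\psi_\xi .
\end{equation}

Fix $\xi\in\fl$ and a base point $o\in W$, and define
\[
\Psi(g)=\psi_{\Ad(g)\xi}(go),\qquad g\in N.
\]
This function is left $L_\phi$-invariant. Let $v\in\g^+$. Replacing $g$ by $g\exp(tv)$ changes $\Ad(g)\xi$ by an element of $\g^+$, which does not affect $\psi$. Also, $\Ad(g)\xi\in\fl$, since $\fl$ is an ideal. So \eqref{eq:ham} gives, in the sense of distributions,
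\[
(v\Psi)(g)=d\psi_{\Ad(g)\xi}(g_*v_o)=\Theta_W(g_*\xi_o,\,g_*v_o).
\]
Integrating over $L_\phi\backslash N$, we find $\Av(\Theta_W)(\xi_o,v_o)=0$. The vectors $v_o$, $v\in\g^+$, span $T_oW$. Hence $\fl\cdot o$ lies in the kernel of $\Av(\Theta_W)$.

By Lemma \ref{le:av}, the space $g_*(\fl\cdot o)=\fl\cdot go$ lies in the kernel of $\Theta_W$ for almost all $g$. Therefore, for $\xi\in\fl$ and almost all $w\in W$,
\[
0=\Theta_W(\xi_W,I\xi_W)(w)=\int_{\{w\}\times F}|d\phi(\xi_W,0)|^2\,\omega_F^r .
\]
So $(\xi_W,0)$ kills $\phi$.
\end{pf}

Let $\bar N$ be the image of $N$ in $\Aut(W)$. The kernel of $N\to\bar N$ is compact, so $\bar N$ is algebraic and the image $\Lambda$ of $L$ is closed. By Proposition \ref{pr:discrete}, $\Lambda$ is discrete. It is therefore equal to the image of $\Gamma$, and it is a Zariski dense cocompact lattice in $\bar N$.

We apply Proposition \ref{pr:kuga} to $\bar N$, write $V=\bar N_s$, and shrink $\Gamma$. Then $B=\Lambda\backslash W$ is of Kuga type, with $\tilde B=W$ and $\pi_1(B)=\Lambda$. The map $X\to W\times F$ is a reduction datum on $M'=\Gamma\backslash X$. All of this remains true when $\Gamma$ is shrunk further.

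\subsection{Projectivity of the base}

\begin{proposition}\label{pr:proj}
In the algebraic case, $B$ is projective after $\Gamma$ is replaced by a subgroup of finite index.
\end{proposition}

\begin{pf}
Let $f\in\Phi$, viewed on $W\times F$. Let $\Gamma_f\subset\Gamma$ be a finite index subgroup preserving $f$, with image $\Lambda_f\subset\Lambda$.

\step1 If $\Omega\subset W$ is a polydisc, every line bundle on $\Omega\times F$ is pulled back from $F$. So over $\Omega$ we can write $f=s_0/s_1$, where $s_0,s_1$ are holomorphic maps $\Omega\to H^0(F,\mathcal L)$ defining divisors without common components. The line bundle $\mathcal L$ does not depend on $\Omega$, and the pair $(s_0,s_1)$ is unique up to a unit on $\Omega$. This defines a meromorphic map
\[
\sigma_f:W\dashrightarrow\PP\big(H^0(F,\mathcal L)^{\oplus2}\big).
\]
It is $\Gamma_f$-equivariant, where $\Gamma_f$ acts on the target through $U$. If a vector field $v$ on $W$ kills $\sigma_f$, then $(v,0)$ kills $f$. Let $\Theta_f$ be the pullback under $\sigma_f$ of a $U$-invariant Fubini--Study form, normalized to have integral class.

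The kernel of $\Gamma_f\to\Lambda_f$ fixes the image of $\sigma_f$ pointwise. The fixed set of a projective unitary transformation is a disjoint union of linear subspaces. So this kernel also fixes the linear span of the image. Thus $\sigma_f$ is a meromorphic section of a flat projective bundle over $\Lambda_f\backslash W$. The fiberwise Fubini--Study form represents a rational multiple of the relative anticanonical class of this bundle. Therefore $\Theta_f$ has a rational cohomology class on $\Lambda_f\backslash W$.

\step2 Let $\Theta_f'$ be the average of $\Theta_f$ over the compact torus $V/(V\cap\Lambda_f)$. It is closed, positive, and invariant under $V$ and $\Lambda_f$. So $c_f(v,w):=\Theta'_f(v,w)$ is constant for $v,w\in V$. The form $c_f$ represents the restriction of $[\Theta_f]$ to each torus, and it is a semipositive $(1,1)$-form on each of them. It is $\Ad\Lambda_f$-invariant, hence $\Ad\bar N$-invariant by Zariski density. So $\ker c_f$ is an ideal of the Lie algebra of $\bar N$.

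If $v\in\ker c_f$, the nonnegative function $\Theta_f(v,Iv)$ has average zero, so $(v,0)$ kills $f$. Applying $(*)$ to the preimage in $\mathfrak n$ of $\bigcap_f\ker c_f$, we see that this intersection is zero. Hence a finite sum of the forms $c_f$ is positive definite on all the tori.

\step3 Shrink $\Gamma$ so that it preserves the finitely many functions involved. The sum $\alpha$ of their classes $[\Theta_f]$ is a rational $(1,1)$-class on the K\"ahler manifold $B$. A fiber of $B\to S$ is the product of a torus $A$ and the flag manifold $E$, and $H^2(A\times E)=H^2(A)\oplus H^2(E)$. The class $\alpha$ is K\"ahler on $A$, and $c_1(B)$ restricts to the K\"ahler class $c_1(E)$ on the second summand and to zero on the first. So for large $k$, a multiple of $\alpha+kc_1(B)$ is the class of a line bundle which is ample on all fibers of $B\to S$. The base $S$ has ample canonical bundle. Hence $B$ is projective.
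\end{pf}

\subsection{Proofs of the main theorems}\label{ss:proof}

\begin{pf}[Proof of Theorems \ref{th:main} and \ref{th:kahler}]
Take the reduction datum constructed above, in the algebraic and in the K\"ahler case respectively. Shrink $\Gamma$ so that it is normal in $\pi_1(M)$ and, in the algebraic case, so that $B$ is projective.

The Chow variety of $F$ embeds equivariantly in the projectivization of a unitary representation of $U$. The group $\Gamma_0$ fixes the irreducible variety $Q$ pointwise, and hence also its linear span. So $R$ is a subvariety of a flat projective unitary bundle over $B$. This bundle is a compact K\"ahler manifold, and it is projective when $B$ is projective.

Let $\phi\in\Phi$ be $\Gamma$-invariant, and view it on $W\times F$. The group $\Gamma_0$ acts trivially on $W$. So $\phi$ is invariant under the closure of $\rho(\Gamma_0)$ in $U$, acting on the second factor. Being meromorphic, it is also invariant under the complexification of this compact group, which is $C$. Therefore $\phi$ is constant on the general fibers of $W\times F\dashrightarrow W\times Q$. By Remmert's proper mapping theorem, applied to its graph, it descends to a meromorphic map on $W\times Q$. This map is $\Lambda$-invariant, so it descends to $R$.

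In the K\"ahler case, this is the required factorization. In the algebraic case it gives $\Mer(M')=\Mer(R)$, so $a(M)=\dim R=\dim B+\dim Q$. Finally, $\dim Q$ is the codimension of a general $C$-orbit in $F$.

If $M$ is aspherical, then $W\times F$ is contractible. So $F$ and $E$ are points, and $R=B$. For a deck transformation $\gamma$ of $M'\to M$, the map $\beta\circ\gamma$ factors through $\beta$. It is constant on the general fibers of $\beta$, and by continuity on all of them. Thus the deck group $\Delta$ acts holomorphically on $B$. In the algebraic case, $\Mer(M)=\Mer(B)^\Delta$, so $M\to B/\Delta$ is the algebraic reduction of $M$.
\end{pf}

\subsection{The solvable case}\label{ss:solv}

\begin{pf}[Proof of Theorem \ref{th:solv}]
The manifold $M'$ is aspherical. Theorem \ref{th:kahler} gives a Galois cover $M''\to M'$ and a submersion $\beta:M''\to B$ with connected fibers, through which all meromorphic maps to K\"ahler manifolds factor. The group $\pi_1(S)$ is a quotient of $\pi_1(M'')$, so it is solvable. By Lemma \ref{le:borel}, $S$ is a point. So $B$ is a complex torus.

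The deck group $\Delta$ of $M''\to M'$ acts on $B$. Since $b_1(M'')=b_1(M')$, it acts trivially on $H^1(M'',\R)$, which contains $H^1(B,\R)$. Hence $\Delta$ acts on $B$ by translations, and $B/\Delta$ is a torus. The map $M'\to B/\Delta$ is a surjective submersion with connected fibers. Every meromorphic map from $M'$ to a K\"ahler manifold factors through it. In particular, so do all holomorphic maps to tori, and therefore it is the Albanese map.

It follows that $a(M)=a(M')=a(\Alb(M'))\leq\dim\HH(M')$. Pluriharmonic functions on $M'$ are constant, so $\HH(M')\oplus\overline{\HH(M')}$ injects into $H^1(M',\C)$. This gives the last inequality.

Suppose that $G$ is completely solvable. By Hattori's theorem (\cite{Hat}), invariant forms compute the cohomology of $M$ and of all its finite covers. So $b_1(M)$ is already maximal. We finish as in \cite{FGV}. A form $h\in\HH(M)$ can be written as $h_0+du$ with $h_0$ invariant. Then $h_0$ is the average of $h$, so it has type $(1,0)$. Hence $u$ is holomorphic, and $h=h_0$. An invariant $(1,0)$-form is closed exactly when it vanishes on $[\g,\g]+I[\g,\g]$.
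\end{pf}

\begin{pf}[Proof of Corollary \ref{co:hc}]
We use a countability argument, as in \cite{AV}. The cover $M'$ of Theorem \ref{th:solv} does not depend on $J$. If $a(M,J)>0$, then $(M',J)$ maps holomorphically onto an abelian variety of dimension $m>0$. Lift this map to $u_J:G\to\R^{2m}$, equivariant for a homomorphism $\pi_1(M')\to\Z^{2m}$, and choose a polarization $\sigma\in\Lambda^2(\Z^{2m})^*$. There are only countably many choices of $m$, the homomorphism and $\sigma$. If the corollary fails, two complex structures $J$ and $J'\neq\pm J$ give the same choice.

Let $\nabla$ be the Obata connection, which is torsion-free and preserves all the induced complex structures. Let $g$ be a quaternionic Hermitian metric on $M'$. A $J$-pluriharmonic function $u$ satisfies $\nabla^2u(x,x)+\nabla^2u(Jx,Jx)=0$. So it is annihilated by the elliptic operator $\tr_g\nabla^2$, which does not depend on $J$. The difference $u_J-u_{J'}$ descends to $M'$, and it is constant by the maximum principle.

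Thus $\eta=u_J^*\sigma=u_{J'}^*\sigma$ is a nonzero semipositive $(1,1)$-form for both $J$ and $J'$. These two operators generate the Lie algebra $\mathfrak{su}(2)$, so $\eta$ is $SU(2)$-invariant. If $J''\in S^2$ anticommutes with $J$, then $\eta(J''x,JJ''x)=-\eta(x,Jx)$. This contradicts semipositivity.
\end{pf}

\section{Examples}\label{s:ex}

\subsection{Solvmanifolds}

\begin{example}\label{ex:biell}
The cover in Theorem \ref{th:solv} is necessary. Let $G=\C^2$, with the product
\[
(z,w)(z',w')=(z+z',\ w+e^{\pi i\operatorname{Re}z}w'),
\]
and let $\Gamma=\Z[i]^2$. The standard complex structure is left-invariant. The quotient $M$ is a bielliptic surface, with $\HH(M)=\C\,dz$. Its double cover, given by $\operatorname{Re}z\in2\Z$, is an abelian surface. So $a(M)=2>\dim\HH(M)$. On the double cover, all the inequalities of Theorem \ref{th:solv} are equalities.
\end{example}

\begin{example}\label{ex:inoue}
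An Inoue surface is covered by $\mathbb H\times\C$, where $\mathbb H$ is the upper half-plane. All its finite covers have $b_1=1$, and hence $\HH=0$. However, the Poincar\'e form of $\mathbb H$ gives an invariant closed semipositive form of rank one. Here $\mathbb H$ is a homogeneous K\"ahler quotient of the universal cover, but it is not a minimal model. The closure of $\Gamma$ in $\Aut(\mathbb H)$ contains all real translations, and Proposition \ref{pr:discrete} excludes this.
\end{example}

\subsection{Non-solvable groups}

\begin{example}
The tori in a manifold of Kuga type can vary. Consider the universal family of abelian surfaces with quaternionic multiplication, with level structure, over a compact Shimura curve (\cite{Ku}). It is a projective aspherical threefold, locally homogeneous under $SL(2,\R)\ltimes\R^4$. So it is its own algebraic reduction. The family is not isotrivial.
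\end{example}

\begin{example}
Without asphericity, the reduction need not be holomorphic. Let $M$ be the quotient of $\C^3\setminus\{0\}$ by the cyclic group generated by $\operatorname{diag}(2,2,2e^{2\pi i\theta})$, with $\theta$ irrational. This Hopf threefold is locally homogeneous under $\R_{>0}\times U(3)$, and $\Mer(M)=\C(z_1/z_2)$. In Theorem \ref{th:main} one can take $B$ to be a point and $F=\PP^2$, so that $C=\C^*$ and $Q=\PP^1$. The reduction is undefined along the elliptic curve $z_1=z_2=0$, and the same happens on every finite cover.
\end{example}

\begin{example}
Let $G$ be a connected non-compact simple Lie group, and let $M=\Gamma\backslash G/H$ be a compact locally homogeneous complex manifold with $H$ compact. Suppose that $G/H$ has no equivariant holomorphic map onto a bounded symmetric domain of positive dimension. This holds for non-classical flag domains, and for every left-invariant complex structure on a group $G$ which is not of Hermitian type. Apply Proposition \ref{pr:red} to the universal cover. By Theorems \ref{th:DN} and \ref{th:hano}, the resulting K\"ahler quotient is the product of a flat manifold and a flag manifold. A non-compact simple group acts trivially by isometries on such a product, so the quotient is a point. Hence every meromorphic map from $M$ to a K\"ahler manifold is constant, and $a(M)=0$; compare \cite{GRT}.
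\end{example}

\end{document}
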